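\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\cp}{cap_{pos}}
\newcommand{\cn}{cap_{nondeg}}
\newcommand{\cs}{cap_{stab}}
\DeclareMathOperator{\sgn}{sgn}

\title{Counting Steady States of Reaction Networks\\ with One-Dimensional Stoichiometric Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the mass-action networks with one-dimensional stoichiometric subspaces that admit only finitely many positive steady states. Lin, Tang and Zhang proved for $N\le 3$ that $N$ positive steady states require $N$ bi-arrow diagrams, and asked whether this holds for all $N$. We show that it fails for every $N\ge4$. Three diagrams allow five positive steady states, and no more. For $A\ge3$ diagrams, the largest possible number lies between $2A-2$ and $A^3/3$. It equals $2A-2$ among the networks in which the reactant coefficients of each species differ by at most two. We also give exact formulas for the maximum numbers of positive, nondegenerate and stable steady states of every bi-reaction network. They yield an explicit criterion for four positive steady states. Deciding whether a bi-reaction network admits five, or three stable ones, is NP-complete.
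\end{abstract}

\section{Introduction}

The number of states available to a biochemical switch is the number of stable steady states in one stoichiometric compatibility class. One would like to read this number, and the total number of positive steady states, from the reactions alone. For networks with one-dimensional stoichiometric subspaces, this program began with Joshi and Shiu \cite{JS}, who treated one-species networks and decided multistationarity for two reactions. Pantea and Voitiuk \cite{PV} later classified multistationarity in the whole one-dimensional class.

Less is known beyond two steady states. Lin, Tang and Zhang \cite{LTZ} characterized the bi-reaction networks that admit three positive steady states, and Liang, Tang and Zhang \cite{LiTZ} characterized those that admit two stable ones. For an arbitrary number of reactions, the paper \cite{LTZ} introduced the number $Ad(G)$ of \emph{bi-arrow diagrams} of a network $G$ (Definition \ref{def:ad}). It proved that two positive steady states require two diagrams and that three require three. It closes by naming four steady states in bi-reaction networks as a challenge, and with the following question.

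\begin{question}[{\cite[Section 7]{LTZ}}]\label{q}
Let $G$ have a one-dimensional stoichiometric subspace, and suppose that its maximum number $\cp(G)$ of positive steady states is finite. Does $\cp(G)\ge N$ imply $Ad(G)\ge N$?
\end{question}

We settle both problems. The results are as follows.
\begin{itemize}
\item[(1)] The answer to Question \ref{q} is negative for every $N\ge4$ (Corollary \ref{cor:q}). The largest finite number of positive steady states possible with three diagrams is exactly five (Theorem \ref{thm:ad}(a)).
\item[(2)] With $A\ge 3$ diagrams, this largest number is at least $2A-2$ and at most $A^3/3$. The value $2A-2$ is optimal if the reactant coefficients of each species differ by at most two (Theorem \ref{thm:ad}(b),(c)).
\item[(3)] For every bi-reaction network, with no finiteness hypothesis, we express the maximum numbers of positive, nondegenerate and stable steady states in terms of the stoichiometric coefficients (Theorem \ref{thm:bi}).
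\item[(4)] Four positive steady states of a bi-reaction network are detected by explicit inequalities (Theorem \ref{thm:four}). For each fixed $N\ge5$, deciding $N$ positive steady states is NP-complete, and so is deciding $N$ stable ones for each fixed $N\ge3$ (Theorem \ref{thm:np}).
\end{itemize}
We do not determine the order of growth in (2) for unrestricted coefficients.

Two ingredients come from fewnomial theory. The cubic bound in (2) uses the Wronskian method of Koiran, Portier and Tavenas \cite{KPT}, to which we add a count of the species that occur in each term. The count of positive steady states in (3) is a network version of the optimal Descartes rule for circuits of Bihan, Dickenstein and Forsg{\aa}rd \cite{BDF}. The idea of counting sign changes of partial sums, and of attaining the bound by separating scales, is theirs. We give a direct proof, which also counts the stable states.

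Section \ref{sec:back} fixes the terminology, and Section \ref{sec:one} reduces the problem to one variable. Section \ref{sec:ad} proves (1) and (2). Section \ref{sec:bi} proves (3) and (4). Section \ref{sec:dis} states what remains open.

\section{Background}\label{sec:back}

\subsection{Chemical reaction networks}
A \emph{network} $G$ with species $X_1,\dots,X_s$ is a list of reactions
\[
\alpha_{1j}X_1+\dots+\alpha_{sj}X_s\xrightarrow{\ \kappa_j\ }\beta_{1j}X_1+\dots+\beta_{sj}X_s,\qquad j=1,\dots,m.
\]
Here $\alpha_j=(\alpha_{kj})_k$ and $\beta_j=(\beta_{kj})_k$ are distinct vectors in $\mathbb Z_{\ge0}^s$, and $\kappa_j>0$. Mass-action kinetics gives the system
\[
\dot x=f(x):=\sum_{j=1}^m\kappa_j\,x^{\alpha_j}(\beta_j-\alpha_j).
\]
The vectors $\beta_j-\alpha_j$ span the \emph{stoichiometric subspace} $S$. The invariant sets $(d+S)\cap\R^s_{\ge0}$ are the \emph{stoichiometric compatibility classes}, or simply \emph{classes}.

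\subsection{Multistationarity and multistability}
A \emph{positive steady state} is a zero of $f$ in $\R^s_{>0}$. It is \emph{nondegenerate} if the Jacobian matrix of $f$ maps $S$ onto $S$. It is \emph{stable} if, in addition, all nonzero eigenvalues of this matrix have negative real parts. We write $\cp(G)$ for the supremum, over all rate constants and all classes, of the number of positive steady states in one class. Counting only the nondegenerate or the stable ones defines $\cn(G)$ and $\cs(G)$.

\section{Steady states of networks with one-dimensional stoichiometric subspaces}\label{sec:one}

From now on $\dim S=1$. Put $\gamma=\beta_1-\alpha_1$ and write $\beta_j-\alpha_j=\lambda_j\gamma$. Reaction $j$ is \emph{forward} if $\lambda_j>0$ and \emph{backward} if $\lambda_j<0$. Without a backward reaction there is no positive steady state, so we assume that both directions occur.

We only consider classes that meet $\R^s_{>0}$. The positive part of such a class is parametrized by $x(z)=d+z\gamma$, with $z$ in an open interval $I$. On it the system becomes
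\begin{equation}\label{eq:F}
\dot z=F(z):=\sum_{j=1}^m\lambda_j\kappa_j\,x(z)^{\alpha_j}.
\end{equation}
The Jacobian matrix of $f$ at $x(z)$ has image in $S$ and sends $\gamma$ to $F'(z)\gamma$. Hence the positive steady states are the zeros of $F$ in $I$. The nondegenerate ones are the simple zeros, and the stable ones are the zeros with $F'<0$.

Since $F$ is a polynomial of bounded degree, $\cp(G)$ is finite if and only if $F\not\equiv0$ for all rate constants and classes. We write $Z(u)$ for the number of distinct zeros of a function $u$ in $I$.

\section{Bi-arrow diagrams and the number of positive steady states}\label{sec:ad}

\begin{definition}[{\cite[Section 5]{LTZ}}]\label{def:ad}
A \emph{bi-arrow diagram} is a triple $(k,i,j)$ in which reaction $i$ is forward, reaction $j$ is backward, $\gamma_k\neq0$ and $\alpha_{ki}\neq\alpha_{kj}$. The number of such triples is $Ad(G)$.
\end{definition}

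We call $\max_{k,i,j}|\alpha_{ki}-\alpha_{kj}|$ the \emph{spread} of $G$, and we set
\[
\Phi(A):=\sup\{\cp(G):\ Ad(G)\le A,\ \cp(G)<\infty\}.
\]
The results of \cite{LTZ} say that $\Phi(A)\le A$ for $A\le2$. Question \ref{q} asks whether this holds for all $A$.

\begin{theorem}\label{thm:ad}
\begin{itemize}
\item[(a)] $\Phi(3)=5$.
\item[(b)] For every $A\ge3$ we have $2A-2\le\Phi(A)\le A^3/3$. Moreover, a network with $m$ reactions and $\cp(G)<\infty$ satisfies $\cp(G)\le(m^2-3m+3)\,Ad(G)$.
\item[(c)] Let $A\ge3$. Among the networks of spread at most $2$ with $Ad(G)=A$ and $\cp(G)<\infty$, the maximum of $\cp(G)$ is exactly $2A-2$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:q}
The implication in Question \ref{q} holds for all networks if and only if $N\le3$.
\end{corollary}

\begin{proof}
The cases $N\le3$ are in \cite{LTZ}. For $N\ge4$, the number $A=\lceil N/2\rceil+1$ satisfies $3\le A<N$ and $2A-2\ge N$. Apply Theorem \ref{thm:ad}(c).
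\end{proof}

The next example gives the lower bound in part (a). By part (b) with $m=2$, no counterexample to Question \ref{q} has fewer reactions.

\begin{example}\label{ex:five}
Let $G$ be the network
\begin{align*}
3X_1+X_2+4X_3&\longrightarrow 4X_1+2X_2+3X_3,\\
3X_2+X_3&\longrightarrow X_1+4X_2,\\
3X_1+X_2+X_3&\longrightarrow 2X_1+2X_3 .
\end{align*}
Here $\gamma=(1,1,-1)$, and only the third reaction is backward. The bi-arrow diagrams are $(3,1,3)$, $(1,2,3)$ and $(2,2,3)$, so $Ad(G)=3$. We have $F=x_2x_3H$, where
\[
H=\kappa_1x_1^3x_3^3+\kappa_2x_2^2-\kappa_3x_1^3 .
\]
On every class, $H$ has degree six in $z$ and leading coefficient $-\kappa_1$. Thus $\cp(G)<\infty$.

Take $\kappa=(1,\,375200,\,6174)$ and $x(z)=(14+z,\,5+z,\,14-z)$, so that $I=(-5,14)$. Then
\[
\begin{array}{c|rrrrrr}
z&-4&-3&3&9&12&14\\ \hline
H(z)&33200&-177591&219141&-58983&59184&-84448
\end{array}
\]
So $H$ has five zeros in $(-4,14)$ and a sixth in $(-\infty,-4)$, and all six are simple. The network therefore has five nondegenerate positive steady states in one class. Three of them are stable.
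\end{example}

\subsection{The lower bound in Theorem \ref{thm:ad}}

For $n\ge1$, take species $X_1,X_2,Y_1,\dots,Y_n$ and put
\begin{gather*}
V=X_1+X_2+\sum_{j=1}^nY_j,\qquad C=X_1+3X_2+3\sum_{j=1}^nY_j,\\
C_0=C+2X_1-2X_2,\qquad C_j=C-2Y_j\quad(1\le j\le n).
\end{gather*}
Let $G_n$ consist of the reactions
\[
C\xrightarrow{\ \kappa\ }C+V,\qquad C_j\xrightarrow{\ \kappa_j\ }C_j-V\quad(0\le j\le n).
\]
All coefficients are nonnegative, the spread is $2$, and $Ad(G_n)=n+2$.

\begin{lemma}\label{lem:family}
The network $G_n$ admits $2n+2$ nondegenerate positive steady states, and $\cp(G_n)<\infty$.
\end{lemma}

\begin{proof}
Dividing $-F$ by the monomial of $C$ gives
\[
u=\kappa_0\frac{x_1^2}{x_2^2}+\sum_{j=1}^n\frac{\kappa_j}{y_j^2}-\kappa .
\]
Expand $u$ at the point where $y_1(z)=0$. Each term contributes a nonnegative amount to the coefficient of $y_1^{-2}$, and the term $j=1$ contributes $\kappa_1>0$. So $u\not\equiv0$, and $\cp(G_n)<\infty$.

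Now take $x_1=z$, $x_2=z+1$ and $y_j=z+D_j$ with $D_j>0$, so that $I=(0,\infty)$. We construct functions $u_1,\dots,u_n$ with two properties:
\begin{itemize}
\item $u_j$ has signs $+,-,\dots,+,-$ at some $2j+2$ increasing points of $I$;
\item $z\,u_j(z)\to-2$ as $z\to\infty$.
\end{itemize}
Start with
\[
u_1(z)=\frac{z^2}{(z+1)^2}+\frac{37}{(z+6)^2}-1 .
\]
Then $u_1(0)=\frac1{36}$, $u_1(\frac12)=-\frac{20}{1521}$, $u_1(1)=\frac1{196}$, and $z\,u_1(z)\to-2$. So both properties hold for $j=1$.

Given $u_j$, put
\[
u_{j+1}(z)=u_j(z)+\frac{12D}{(z+D)^2}.
\]
As $D\to\infty$, the new term tends to $0$ at each of the old points, while $D\,u_{j+1}(D)=D\,u_j(D)+3\to1$. Fix a large $D=D_{j+1}$. Then the old signs persist, and $u_{j+1}$ is positive at the later point $D$. We still have $z\,u_{j+1}(z)\to-2$, so $u_{j+1}$ is negative further on. This completes the induction.

Finally, let $u=u_n+\varepsilon z^2/(z+1)^2$ with $\varepsilon>0$ small. This function has the required form, keeps the $2n+2$ signs of $u_n$, and tends to $\varepsilon$ at infinity. Hence it has $2n+2$ zeros in $I$. They are simple, because the numerator of $u$ has degree at most $2n+2$.
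\end{proof}

\subsection{Proof of Theorem \ref{thm:ad}}

Throughout this subsection, $\cp(G)<\infty$, $A=Ad(G)$, and the rate constants and the class are fixed. Let $\delta(i,j)$ be the number of indices $k$ with $\gamma_k\ne0$ and $\alpha_{ki}\ne\alpha_{kj}$. It satisfies the triangle inequality, and $A$ is the sum of $\delta(i,j)$ over forward $i$ and backward $j$. Let $E$ be the set of indices $k$ such that $\gamma_k\neq0$ and $\alpha_{k1},\dots,\alpha_{km}$ are not all equal.

\begin{lemma}\label{lem:normal}
\begin{itemize}
\item[(i)] If each direction has at least two reactions, then $|E|\le A/2$.
\item[(ii)] There is a reaction $r$ such that
\begin{equation}\label{eq:u}
u:=F/x^{\alpha_r}=c_0+\sum_{j=1}^nc_jM_j,\qquad n\le m-1 .
\end{equation}
Each $M_j$ is a product of nonzero integer powers of $e_j\ge1$ of the functions $x_k(z)$, $k\in E$. The exponents are bounded in absolute value by the spread, and $e_1+\dots+e_n\le A$.
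\item[(iii)] If some direction has only one reaction, then $c_1,\dots,c_n$ can be taken to have the same sign.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix $k\in E$. In the complete bipartite graph on the forward and the backward reactions, mark the edge $ij$ if $\alpha_{ki}\neq\alpha_{kj}$. Some edge is marked, because the graph is connected. This edge lies on a $4$-cycle, and a cycle cannot have exactly one marked edge. So $k$ occurs in at least two diagrams.

(ii), (iii) After division by $x^{\alpha_r}$, reaction $j$ contributes a constant multiple of a product of $\delta(r,j)$ powers. We collect the terms with $\delta(r,j)=0$ in $c_0$. It remains to find $r$ with $\sum_j\delta(r,j)\le A$.

If some direction has only one reaction, let $r$ be that reaction. The sum is then $A$, and (iii) follows as well.

Otherwise, for forward $i$ put $A_i=\sum_{j\text{ backward}}\delta(i,j)$, and choose a forward $r$ with $A_r$ minimal. Summing $\delta(r,i)\le\delta(r,j)+\delta(i,j)$ over two backward reactions $j$ gives $2\delta(r,i)\le A_r+A_i\le2A_i$. Hence
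\[
\sum_j\delta(r,j)\le A_r+\sum_{i\ne r\text{ forward}}A_i=A.\qedhere
\]
\end{proof}

We quote the following form of Rolle's theorem.

\begin{lemma}[{\cite[Theorem 9]{KPT}}]\label{lem:KPT}
Let $f_1,\dots,f_q$ be linearly independent analytic functions on $I$. Let $W_i$ be the Wronskian of $f_1,\dots,f_i$, and let $W_0=1$. Then
\[
Z(f_1+\dots+f_q)\le q-1+Z(W_q)+Z(W_{q-1})+2\sum_{i=1}^{q-2}Z(W_i).
\]
\end{lemma}

\begin{lemma}\label{lem:wr}
Suppose that the function $u$ in \eqref{eq:u} is not constant. After renumbering the $M_j$, there is $q\in\{1,\dots,n\}$ such that $e_1\le\dots\le e_q$ and
\begin{equation}\label{eq:wr}
Z(u)\le q+b_q+b_{q-1}+2\sum_{i=1}^{q-2}b_i,\qquad b_i:=i(e_1+\dots+e_i)-\binom{i+1}2 .
\end{equation}
In particular,
\[
Z(u)\le U(q):=(q^2-q+1)A-\tfrac13(2q^3-5q+3).
\]
\end{lemma}

\begin{proof}
Express $u'$ in a maximal linearly independent subfamily of $M_1',\dots,M_n'$, and discard the terms with coefficient zero. After renumbering, $u'=f_1+\dots+f_q$, where $f_j$ is a nonzero multiple of $M_j'$ and $e_1\le\dots\le e_q$. The Wronskians $W_i$ are not identically zero, since the $f_j$ are independent and analytic.

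Let $Q_j$ be the product of the $e_j$ affine functions occurring in $M_j$. Induction on $h$ gives $M_j^{(h)}=M_jP_{hj}/Q_j^h$ for a polynomial $P_{hj}$ of degree at most $h(e_j-1)$. Up to a factor without zeros in $I$, the function $W_i$ is therefore
\[
\det\bigl(P_{hj}\,Q_j^{\,i-h}\bigr)_{1\le h,j\le i}.
\]
The $(h,j)$ entry has degree at most $ie_j-h$, so $Z(W_i)\le b_i$. Now \eqref{eq:wr} follows from $Z(u)\le1+Z(u')$ and Lemma \ref{lem:KPT}.

Since every $e_j\ge1$, we have $e_1+\dots+e_i\le A-q+i$. Thus $b_i\le i(A-q)+\binom i2$. Substituting this in \eqref{eq:wr} gives
\[
Z(u)\le q+(q^2-q+1)(A-q)+\tfrac13(q^3-3q^2+5q-3)=U(q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ad}]
The lower bounds follow from Example \ref{ex:five} and from Lemma \ref{lem:family} with $n=A-2$. For the upper bounds we estimate $Z(F)=Z(u)$. As $u\not\equiv0$, we may assume that $u$ is not constant.

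(b) In Lemma \ref{lem:wr} we have $q\le m-1$ and $q\le A$. Since $2q^3-5q+3\ge0$, it follows that $Z(u)\le(m^2-3m+3)A$. For $q<A$ we have $U(q+1)-U(q)=2q(A-q-1)+1>0$. Hence
\[
Z(u)\le U(A)=\tfrac13(A^3-3A^2+8A-3).
\]
The right side increases with $A$, and it is at most $A^3/3$ for $A\ge3$.

(a) Let $A\le3$, so that $n\le3$. If each direction has at least two reactions, then $|E|\le1$ by Lemma \ref{lem:normal}(i). So $u$ is a Laurent polynomial in one concentration with at most four terms, and $Z(u)\le3$ by Descartes' rule of signs.

Otherwise we may assume, after changing the sign of $u$, that $c_1,\dots,c_n>0$. If $n=3$, then each $M_j$ is an integer power of one positive affine function. So $u$ is convex, and $Z(u)\le2$. If $n\le2$, we use \eqref{eq:wr}. For $q=1$ it gives $Z(u)\le3$. For $q=2$ we have $e_1=1$, so $b_1=0$ and $b_2\le3$, and it gives $Z(u)\le5$.

(c) Suppose first that each direction has at least two reactions. After the common monomial factor is removed, $F$ has degree at most $2|E|\le A\le 2A-2$, and we are done.

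So we may assume that $c_1,\dots,c_n>0$. If $n=1$, then $Z(u)\le U(1)=A$. Let $n\ge2$, so that every $e_j\le A-1$.

As a rational function, $M_j$ has degree at most $2e_j$. Its degree is at most $2e_j-2$ if it has exponents of both signs. If this happens for some $j$, then $Z(u)\le\deg u\le\sum_j\deg M_j\le2A-2$.

In the remaining case each $M_j$ is a polynomial or the reciprocal of one. If all of them are polynomials, then $\deg u\le2A-2$. Suppose that at least one is a reciprocal.
\begin{itemize}
\item A polynomial $M_j$ has degree at most $2A-2$, with equality only if it is a square. Thus $M_j^{(2A-2)}\ge0$.
\item A reciprocal is $M_j=1/(\ell_1\cdots\ell_h)$, where the $\ell_i$ are nonconstant affine functions, positive on $I$. From $1/\ell=\int_0^\infty e^{-t\ell}\,dt$ we get
\[
M_j^{(2A-2)}(z)=\int_{\R_{>0}^h}\Bigl(\sum_it_i\ell_i'\Bigr)^{2A-2}e^{-\sum_it_i\ell_i(z)}\,dt>0 .
\]
\end{itemize}
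Therefore $u^{(2A-2)}>0$ on $I$, and Rolle's theorem gives $Z(u)\le2A-2$.
\end{proof}

\section{Bi-reaction networks admitting $N$ positive steady states}\label{sec:bi}

In this section $m=2$, and the second reaction is backward. Define the \emph{weights}
\[
w_k=(\alpha_{k1}-\alpha_{k2})\sgn\gamma_k
\]
and the sets
\[
L=\{k:\gamma_k>0,\ w_k\ne0\},\qquad R=\{k:\gamma_k<0,\ w_k\neq0\}.
\]
For a set $J$ of indices, write $w(J)=\sum_{k\in J}w_k$. In the notation of \cite{LTZ}, $L=S_1\cup S_4$ and $R=S_2\cup S_3$, and the positive weights are those on $S_1\cup S_2$.

\begin{definition}
Let $U$ be $L$ or $R$. A \emph{chain} of length $r\ge0$ in $U$ is a sequence $J_1\subset\dots\subset J_r\subseteq U$ such that the numbers $w(J_i)$ are nonzero and alternate in sign. It \emph{starts with} the sign of $w(J_1)$.

An \emph{alternating sequence} of \emph{shape} $(r,r')$ is a sequence
\[
w(J_1),\dots,w(J_r),\ w(J'_{r'}),\dots,w(J'_1)
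\]
that alternates in sign, where $(J_i)$ is a chain in $L$ and $(J'_i)$ is a chain in $R$. Let $\nu(G)$ be the largest length of an alternating sequence. Let $\nu^-(G)$ be the largest number of negative terms in an alternating sequence.
\end{definition}

Any block of consecutive terms of an alternating sequence is again an alternating sequence.

\begin{theorem}\label{thm:bi}
For every bi-reaction network as above,
\[
\cn(G)=\nu(G),\qquad \cs(G)=\nu^-(G),\qquad
\cp(G)=\begin{cases}\infty&\text{if }w(L)=w(R)=0,\\ \nu(G)&\text{otherwise.}\end{cases}
\]
\end{theorem}

The theorems of \cite[Section 6]{LTZ} and \cite{LiTZ} describe the cases $\nu(G)\ge3$ and $\nu^-(G)\ge2$, when $\cp(G)$ is finite. The next level can still be made explicit.

\begin{theorem}\label{thm:four}
We have $\cp(G)\ge4$ if and only if one of the following holds.
\begin{itemize}
\item[(1)] $w(L)=w(R)=0$.
\item[(2)] There is an alternating sequence of shape $(3,1)$, $(2,2)$ or $(1,3)$.
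\item[(3)] For $U=L$ or $U=R$, we have $w(U)\ne0$, and $U$ has a chain of length $3$ starting with the sign of $-w(U)$.
\end{itemize}
The chains needed here are detected as follows. Fix $U$ and a sign $\varepsilon$. Let $P$ and $Q$ be the lists of the numbers $|w_k|$, $k\in U$, for which $w_k$ has sign $\varepsilon$ and $-\varepsilon$, respectively. Write $\Sigma$ for the sum of a list, and let $Q'$ consist of the entries of $Q$ that are less than $\Sigma P$. Then $U$ has a chain starting with $\varepsilon$
\begin{itemize}
\item of length $1$ if and only if $P$ is nonempty;
\item of length $2$ if and only if $P$ is nonempty and $\min P<\Sigma Q$;
\item of length $3$ if and only if $|P|\ge2$ and $\min P<\Sigma Q'$, except when $|P|=2$ and all entries of $P$ and $Q'$ are equal.
\end{itemize}
\end{theorem}

Unless $\mathrm P=\mathrm{NP}$, no such efficient test exists at any higher level.

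\begin{theorem}\label{thm:np}
Fix $N$. Let the input be a bi-reaction network with a one-dimensional stoichiometric subspace, with coefficients written in binary.
\begin{itemize}
\item[(a)] Deciding $\cp(G)\ge N$ takes polynomial time for $N\le4$ and is NP-complete for $N\ge5$.
\item[(b)] Deciding $\cs(G)\ge N$ takes polynomial time for $N\le2$ and is NP-complete for $N\ge3$.
\end{itemize}
\end{theorem}

\begin{example}
For the network
\begin{align*}
2X_1+X_2+3X_3+X_4&\longrightarrow3X_1+2X_2+4X_3+2X_4,\\
X_1+3X_2+X_3+3X_4&\longrightarrow2X_2+2X_4,
\end{align*}
we have $L=\{1,2,3,4\}$, $R=\emptyset$ and $w=(1,-2,2,-2)$. The partial sums $1,-1,1,-1$ form an alternating sequence, and no chain is longer than $|L|$. Thus $\cp(G)=4$ and $\cs(G)=2$.
\end{example}

\subsection{Proof of Theorem \ref{thm:bi}}

For $k\in L\cup R$, let $p_k$ be the zero of $x_k(z)$. By \eqref{eq:F}, $F$ is a positive function times $e^{g(z)-\theta}-1$, where $\theta$ is a constant and
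\[
g(z)=\sum_{k\in L}w_k\ln(z-p_k)-\sum_{k\in R}w_k\ln(p_k-z).
\]
The function $g$ is defined on $\hat I=(\max_Lp_k,\ \min_Rp_k)\supseteq I$, where an endpoint is infinite if the corresponding set is empty. The positive steady states are the solutions of $g=\theta$ in $I$. At such a point, $F'$ and $g'$ have the same sign.

Conversely, any numbers $p_k$ with $\hat I\ne\emptyset$ arise from some class. By taking the other concentrations large, we can make $I$ contain any given compact subset of $\hat I$. By varying $\kappa_1$, we can give $\theta$ any real value.

Let $\Omega=\R\setminus\hat I$. We traverse $\Omega$ from the left endpoint of $\hat I$ to $-\infty$, and then from $+\infty$ to the right endpoint of $\hat I$. Define
\[
\mu(t)=\begin{cases}w(\{k\in L:p_k>t\})&\text{to the left of }\hat I,\\ w(\{k\in R:p_k<t\})&\text{to the right of }\hat I.\end{cases}
\]
Along the traversal, the subsets of $L$ grow and then the subsets of $R$ shrink. So if $\mu\not\equiv0$ changes sign $v$ times, its values contain an alternating sequence of length $v+1$. In particular $v+1\le\nu(G)$. Also,
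\[
g'(z)=\sum_{k\in L}\frac{w_k}{z-p_k}+\sum_{k\in R}\frac{w_k}{p_k-z}=\int_\Omega\frac{\mu(t)}{(z-t)^2}\,dt .
\]

The next lemma is the Descartes rule of \cite{BDF} in the present coordinates. We prove it by Laguerre's classical induction.

\begin{lemma}\label{lem:des}
If $\mu\not\equiv0$ changes sign $v$ times, then $g'$ has at most $v$ zeros in $\hat I$, counted with multiplicity.
\end{lemma}

\begin{proof}
We prove the same bound for
\[
\Psi(z)=\int_\Omega\rho(t)\,|z-t|^{-h}\,dt,
\]
where $h\ge2$ and $\rho$ is piecewise polynomial, is not almost everywhere zero, satisfies $\rho=O(|t|^{h-2})$, and changes sign $v$ times along the traversal. The case $v=0$ is clear.

Let $v\ge1$, and let $t_0$ be a place where $\rho$ changes sign. Put $\eta(t)=1$ to the left of $\hat I$ and $\eta(t)=-1$ to the right. If $t_0$ is finite, then
\[
\frac{d}{dz}\bigl(|z-t_0|^h\,\Psi(z)\bigr)=\frac{h\,|z-t_0|^h}{z-t_0}\int_\Omega\rho(t)\,(t_0-t)\,\eta(t)\,|z-t|^{-h-1}\,dt .
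\]
The factor $(t_0-t)\eta(t)$ changes sign at $t_0$ and nowhere else along the traversal. If $t_0$ is the passage through infinity, we use instead
\[
\Psi'(z)=-h\int_\Omega\rho(t)\,\eta(t)\,|z-t|^{-h-1}\,dt .
\]
In both cases the new density has $v-1$ sign changes. Induction and Rolle's theorem finish the proof.
\end{proof}

\begin{lemma}\label{lem:real}
Let $\omega_1,\dots,\omega_N$ be an alternating sequence, with $N\ge1$. Then some rate constants and some class give $N$ positive steady states at which $F'$ has the signs of $\omega_1,\dots,\omega_N$.
\end{lemma}

\begin{proof}
Let the chains be $J_1,\dots,J_r$ and $J'_1,\dots,J'_{r'}$, and let $T>1$ be large. Put $\tau_{r+1}=0$ and $\tau_i=\tau_{i+1}+1/|w(J_i)|$. For $k\in L$, let $\tau(k)=\tau_i$ if $J_i$ is the first set containing $k$, and let $\tau(k)=0$ if there is no such set. Define $\tau_i'$ and $\tau'(k)$ in the same way for $R$. Choose
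\[
p_k=-T^{-\tau(k)}\quad(k\in L),\qquad p_k=1+T^{-\tau'(k)}\quad(k\in R).
\]

Put $z_i=\frac12T^{-\tau_i}$ for $1\le i\le r+1$. For $k\in L$, as $T\to\infty$,
\[
\ln(z_i-p_k)=-\min\{\tau_i,\tau(k)\}\ln T+O(1).
\]
The terms of $g(z_i)$ indexed by $R$ are $O(1)$. Moreover $\tau(k)\ge\tau_i$ if $k\in J_i$, and $\tau(k)\le\tau_{i+1}$ otherwise. Hence
\[
g(z_{i+1})-g(z_i)=(\tau_i-\tau_{i+1})\,w(J_i)\ln T+O(1)=\sgn w(J_i)\,\ln T+O(1).
\]
In the same way, the points $z'_i=1-\frac12T^{-\tau'_i}$ satisfy
\[
g(z'_i)-g(z'_{i+1})=\sgn w(J'_i)\,\ln T+O(1).
\]
Since $z_{r+1}=z'_{r'+1}=\frac12$, we obtain points $0<\zeta_0<\dots<\zeta_N<1$ with
\[
g(\zeta_i)-g(\zeta_{i-1})=\sgn\omega_i\,\ln T+O(1).
\]

The signs alternate. So for large $T$, an open interval of levels $\theta$ separates the values $g(\zeta_i)$ with even $i$ from those with odd $i$. As $g'$ is a nonzero rational function, we can choose such a $\theta$ that is not a critical value of $g$. Each interval $(\zeta_{i-1},\zeta_i)$ then contains a solution of $g=\theta$ at which $g'$ has the sign of $\omega_i$.
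\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bi}]
Lemma \ref{lem:real} gives $\cn(G)\ge\nu(G)$ and $\cs(G)\ge\nu^-(G)$.

If $\mu\not\equiv0$, then Lemma \ref{lem:des} and Rolle's theorem show that $g=\theta$ has at most $v+1\le\nu(G)$ solutions. If $\mu\equiv0$, then $g$ is constant, so no steady state is nondegenerate. Thus $\cn(G)=\nu(G)$.

If $w(L)\ne0$ or $w(R)\ne0$, then $\mu\not\equiv0$ on every class, and $\cp(G)=\nu(G)$. If $w(L)=w(R)=0$, take $p_k=0$ on $L$, $p_k=1$ on $R$, and $\theta=0$. Then $g\equiv\theta$, so $\cp(G)=\infty$.

It remains to bound $\cs(G)$. Suppose that a class contains $N\ge1$ stable positive steady states. They persist under small perturbations, so we may assume that the $p_k$ are distinct. At these states $g'<0$, and between two consecutive ones $g'$ is positive somewhere. So $g'$ has at least $2N-2$ zeros between the first and the last state, and $v\ge2N-2$.

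If $v\ge2N-1$, then $\mu$ gives an alternating sequence of length $2N$, which has $N$ negative terms.

If $v=2N-2$, then $g'$ has no further zeros, so it is negative near both ends of $\hat I$. When $L\ne\emptyset$, the sign of $g'$ near the left endpoint is that of the weight with the largest $p_k$, $k\in L$. This weight is the first nonzero value of $\mu$. When $L=\emptyset$, we use the right endpoint and the last nonzero value of $\mu$ instead. In either case $\mu$ gives an alternating sequence of length $2N-1$ with a negative end term. This sequence has $N$ negative terms. Hence $N\le\nu^-(G)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:four}}

Each of (1)--(3) implies $\cp(G)\ge4$ by Theorem \ref{thm:bi}. In case (3), append $U$ to the chain.

Conversely, suppose that $\cp(G)\ge4$ and that (1) and (2) fail. Then there is a chain of length $4$, say in $L$. It contains chains of length $3$ starting with either sign. If $w(R)\ne0$, one of these and the one-term chain $R$ would give the shape $(3,1)$. So $w(R)=0$. Then $w(L)\ne0$, and (3) holds. The case of a chain in $R$ is symmetric.

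We turn to the tests. The one for length $1$ is clear. Let $P$ be nonempty, and put $a=\min P$ and $b=\Sigma P$. In a chain starting with $\varepsilon$, the set $J_2$ contains an entry of $P$. So the entries of $Q$ in $J_2$ have a sum $y>a$. If the chain has a third term, then also $y<b$.

Conversely, given a sublist of $Q$ with sum $y>a$, take first the entry $a$ and then add the sublist. This gives a chain of length $2$. If $y<b$, adding the rest of $P$ gives a chain of length $3$. This proves the test for length $2$. It also shows that length $3$ is possible exactly when a sublist of $Q$ has its sum in $(a,b)$.

Such a sublist can exist only if $|P|\ge2$ and $\Sigma Q'>a$. It does not exist in the exceptional case, where $b=2a$ and all sums from $Q'$ are multiples of $a$. Now assume that $|P|\ge2$, so that $b\ge2a$. Assume also that $\Sigma Q'>a$ and that we are not in the exceptional case. If an entry of $Q'$ exceeds $a$, it is the required sublist. Otherwise there are three possibilities.
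\begin{itemize}
\item All entries of $Q'$ equal $a$. Then $b>2a$, and any two entries suffice.
\item One entry equals $a$ and another is smaller. Their sum lies in $(a,2a)$.
\item All entries are less than $a$. Add them one at a time. The first sum that exceeds $a$ lies in $(a,2a)$. \qed
\end{itemize}

\subsection{Proof of Theorem \ref{thm:np}}

Networks without a backward reaction are recognized at once. For the others, Theorem \ref{thm:bi} shows that both problems are in NP: the chains, or the equalities $w(L)=w(R)=0$, are a certificate.

The case $N=4$ of (a) is Theorem \ref{thm:four}. The cases $N\le3$ of (a) and $N\le2$ of (b) involve only alternating sequences of length at most $3$. These are detected by the tests in Theorem \ref{thm:four}.

For hardness we use Subset Sum \cite{GJ}: given positive integers $a_1,\dots,a_n$ and $B$, decide whether some sublist has sum $B$. After removing trivial cases, we may assume that $a_i<B<a_1+\dots+a_n$ for all $i$. Fix $h\ge0$, and assign the weights
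\begin{align*}
&-3a_1,\ \dots,\ -3a_n,\ \ 2,\ \ 3B-1&&\text{on }L,\\
&(-1)^{h-1}(1,-2,2,-2,2,\dots)\quad(h\text{ entries})&&\text{on }R.
\end{align*}
To realize them, take $\gamma_k=1$ on $L$ and $\gamma_k=-1$ on $R$. Choose $\alpha_{k1},\alpha_{k2}\ge1$ with $\alpha_{k1}-\alpha_{k2}=\gamma_kw_k$, and use the reaction vectors $\gamma$ and $-\gamma$. Since $w(L)<0$, we have $\cp(G)=\nu(G)$.

The chains in $R$ have length at most $h$. The partial sums give one of length $h$, and for $h\ge1$ it ends with $w(R)=1$.

In a chain in $L$, each positive term requires a new positive weight. So such a chain has length at most $5$. If its length is $5$, its signs are $-,+,-,+,-$, the sets $J_2$ and $J_3$ contain exactly one positive weight, and $J_4$ contains both. The set $J_2\supset J_1$ contains a weight that is at most $-3$, so its positive weight is $3B-1$. Let $\sigma$ be the sum of the $a_i$ whose weights lie in $J_3$. Then
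\[
3B-1-3\sigma=w(J_3)<0<w(J_4)\le3B+1-3\sigma,
\]
which forces $\sigma=B$.

Conversely, suppose that a sublist has sum $B$. Start with one of its weights $-3a_i$. Then add, in turn, the weight $3B-1$, the rest of the sublist, the weight $2$, and all remaining weights. The sums are
\[
-3a_i,\quad 3B-1-3a_i,\quad -1,\quad 1,\quad w(L),
\]
and they alternate in sign.

Therefore an alternating sequence of length $5+h$ exists if and only if the Subset Sum instance is solvable. In that case the sequence starts with a negative term. Taking $h=N-5$ proves (a). An alternating sequence with $N$ negative terms has length at least $2N-1$, so taking $h=2N-6$ proves (b). \qed

\section{Discussion}\label{sec:dis}

Question \ref{q} is now decided for every $N$, and the three capacities of a bi-reaction network are known exactly. What remains is the growth of $\Phi(A)$. Theorem \ref{thm:ad} places it between $2A-2$ and $A^3/3$, and the value $\Phi(3)=5$ shows that the lower bound is not always exact.

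The same theorem gives a linear upper bound when the number of reactions is fixed or the spread is at most two. We do not know whether $\Phi(A)=O(A)$, or even whether $\Phi(A)\le2A-1$ always holds. The obstacle is the gap in our knowledge of real zeros of sums of products of powers of affine functions. For two affine functions and integer exponents, Avenda\~no \cite{Av} proved a bound that is linear in the number of terms. For more affine functions, the best general bound known to us is the cubic one of \cite{KPT}. A natural first case is that of a single backward reaction, where the coefficients $c_1,\dots,c_n$ in \eqref{eq:u} have the same sign.

\end{document}
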